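\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\bi{\mathbf{i}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\udim{\underline{\dim}\,}

\begin{document}

\title{Trails and string cones of classical Lie algebras have\\ linear descriptions of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple algebraic group of classical type and rank $n$. To any generalized minor of $G$ and any double word of length $N$ we attach an explicit polytope, defined by $O(n(n+N))$ linear constraints with coefficients $0,\pm1$. Its lattice points project onto the set of Berenstein-Zelevinsky trails, and the polytope itself projects onto their convex hull. The coefficient of each trail is given by a cancellation-free rule.

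As a consequence, for every reduced word of the longest element, the string cone is a linear projection of an explicit cone with $O(n^4)$ facets, although it can itself have exponentially many facets. The same holds for the Berenstein-Zelevinsky polytopes that compute tensor product multiplicities.
\end{abstract}

\section{Introduction}

Let $G$ be a simply connected simple complex algebraic group of rank $n$. Berenstein and Zelevinsky \cite{BZ} described canonical bases and tensor product multiplicities by linear inequalities, with one system for each reduced word $\bi$ of the longest element $w_0$. The inequalities are indexed by \emph{$\bi$-trails}, that is, by the monomials of certain generalized minors. In the theory of geometric crystals these minors are the summands of the decoration function \cite{BK}. The tropicalization of the half-potential $\sum_i\Delta_{w_0\Lambda_i,s_i\Lambda_i}$ cuts out the \emph{string cone} $\mathcal C_\bi$, whose lattice points form the crystal $B(\infty)$ of the Langlands dual Lie algebra \cite{KN}.

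A trail is defined by the non-vanishing of an operator on a representation, so further work is needed to make these systems explicit. Littelmann \cite{Lit} did this for special words. For arbitrary words, Gleizer and Postnikov \cite{GP} gave a rule in type ${\rm A}$ by rigorous paths (see also \cite{GKS}), and Cho, Fujita and Lee \cite{CFL} treated the string cones of types ${\rm B}$ and ${\rm C}$ by folding. Kanakubo, Koshevoy and Nakashima \cite{KKN1,KKN2} found a recursive algorithm that lists the monomials of $\Delta_{w_0\Lambda_i,s_i\Lambda_i}$ for every reduced word in every classical type. Other minors have been computed by path formulas, for instance in \cite{Ya,Iz}.

Any such list can be very long. For a suitable word in type ${\rm A}_{2m-1}$ the cone $\mathcal C_\bi$ has at least $\binom{2m}{m}-1$ facets (Proposition \ref{facets}). A short linear description must therefore use auxiliary variables, that is, it must be an \emph{extended formulation} \cite{Kai}. Tropicalized minors can be evaluated quickly by piecewise linear recursions, but fast evaluation does not imply that a short extended formulation exists. The matching polytope is a counterexample \cite{Ro}.

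We construct short descriptions in all classical types. They cover every generalized minor and every double word, reduced or not.

\medskip\noindent
{\bf Main results} (Theorems \ref{main}, \ref{folded} and \ref{cone}). \emph{Let $G$ be of type ${\rm A}_n$, ${\rm B}_n$, ${\rm C}_n$ or ${\rm D}_n$.
\begin{enumerate}
\item[(1)] For each generalized minor and each double word of length $N$, there are an explicit polytope $\Omega$, given by $O(n(n+N))$ constraints with coefficients $0,\pm1$, and a linear map $c$ such that
\[
\{\text{trails}\}=c(\text{lattice points of }\Omega),\qquad {\rm conv}\{\text{trails}\}=c(\Omega).
\]
\item[(2)] For each reduced word $\bi$ of $w_0$, the string cone $\mathcal C_\bi$ is the projection of an explicit cone defined by $O(n^4)$ linear constraints.
\end{enumerate}}

In types ${\rm A}$ and ${\rm C}$ a small formulation could also be extracted from planar networks. The orthogonal groups need a different idea, because the determinantal expansions of their minors contain signs.

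We proceed as follows. A minor counts chains of submodules of an injective module over the preprojective algebra. This comes from the work of Nakajima \cite{Nak}, Geiss, Leclerc and Schr\"oer \cite{GLS} and Savage and Tingley \cite{ST}. The relation between submodules and Newton polytopes is the theme of \cite{BKT,Fei}. In types ${\rm A}$ and ${\rm D}$ the graded pieces of the injective modules have dimension at most two, and only four lines in $\C^2$ occur as kernels or images. So a graded chain is a solution of a constraint problem with values in a lattice of height two. Kolmogorov, Thapper and \v Zivn\'y \cite{KTZ} proved that the basic linear relaxation is exact for problems that are submodular on a finite lattice; see also \cite{Kui,Hir}. That theorem is the source of our idea. We do not invoke it: we use a smaller relaxation and prove its exactness by an explicit rounding.

The method does not reach the exceptional types, where graded pieces of larger dimension occur. We also prove nothing about the existence of lattice points in tensor product polytopes. In particular, the saturation problem for the exceptional groups is not addressed.

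Section 2 fixes the definitions of trails and string cones. Section 3 recalls the realization of minors by submodules and describes the injective modules. Section 4 states the main theorem for types ${\rm A}$ and ${\rm D}$ and gives an example. Section 5 contains the proof. Section 6 treats types ${\rm B}$ and ${\rm C}$ and the application to string cones.

\section{Trails and generalized minors}

\subsection{Notation}

Let $I=\{1,\dots,n\}$. Let $e_j,f_j,h_j$ $(j\in I)$ be Chevalley generators of ${\rm Lie}(G)$, and let $\alpha_j$, $\Lambda_j$ and $W$ be the simple roots, the fundamental weights and the Weyl group. We write $a_{j,k}=\alpha_k(h_j)$ and $e_j^{(a)}=e_j^a/a!$, and likewise for $f_j$. In type ${\rm D}_n$ $(n\ge4)$ the nodes $1,\dots,n-2$ form a chain, and both $n-1$ and $n$ are joined to $n-2$.

Put
\[
x_j(t)=\exp(te_j),\qquad y_j(t)=\exp(tf_j),\qquad \overline{s_j}=x_j(-1)y_j(1)x_j(-1).
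\]
For $w\in W$, let $\overline w$ be the product of the $\overline{s_j}$ along a reduced word of $w$. Let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$, and put $v_{w\lambda}=\overline w\,v_\lambda$.

For $\gamma,\delta\in W\lambda$, let $\Delta_{\gamma,\delta}(g)$ be the coefficient of $v_\gamma$ in $gv_\delta$. When $\lambda=\Lambda_i$, these functions are the \emph{generalized minors} of \cite{FZ}.

\subsection{Double words and trails}

A \emph{double word} is a sequence $\bi=(i_1,\dots,i_N)$ in $I$ together with signs $\epsilon_1,\dots,\epsilon_N\in\{\pm1\}$. Let $E_k=e_{i_k}$ if $\epsilon_k=1$, and $E_k=f_{i_k}$ if $\epsilon_k=-1$. Put
\[
g(t)=\exp(t_1E_1)\cdots\exp(t_NE_N).
\]
Then
\begin{equation}\label{expand}
\Delta_{\gamma,\delta}(g(t))=\sum_{c\in\Z_{\ge0}^N}C_c\,t_1^{c_1}\cdots t_N^{c_N},
\end{equation}
where $C_c$ is the coefficient of $v_\gamma$ in $E_1^{(c_1)}\cdots E_N^{(c_N)}v_\delta$.

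\begin{defn}
A vector $c$ with $C_c\ne0$ is called a \emph{trail} from $\gamma$ to $\delta$. We write $\mathcal T$ for the set of trails. Its convex hull $\mathcal N\subset\R^N$ is the Newton polytope of (\ref{expand}).
\end{defn}

If all signs are $+1$, these are the $\bi$-trails of \cite{BZ}, recorded by their step lengths.

\subsection{String cones}\label{string}

Let $\bi$ be a reduced word of $w_0$, and put
\[
\theta^-_\bi(t)=y_{i_1}(t_1)t_1^{-h_{i_1}}\cdots y_{i_N}(t_N)t_N^{-h_{i_N}}.
\]
For $i\in I$, let $\mathcal T_i$ and $\mathcal N_i$ refer to the word $\bi$ with all signs $-1$ and to the weights $\gamma=w_0\Lambda_i$, $\delta=s_i\Lambda_i$.

For $c\in\mathcal T_i$, put $\gamma_k=\delta-\sum_{l>k}c_l\alpha_{i_l}$. The $k$-th torus factor of $\theta^-_\bi(t)$ acts on a vector of weight $\gamma_k$. Therefore
\begin{equation}\label{Dmap}
\Delta_{w_0\Lambda_i,s_i\Lambda_i}(\theta^-_\bi(t))=\sum_{c\in\mathcal T_i}C_c\,t^{D_i(c)},\qquad
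D_i(c)_k=c_k-\gamma_k(h_{i_k}).
\end{equation}
The map $D_i$ is affine with unitriangular linear part. The set $\mathcal T_i$ is not empty \cite{KN}. The string cone is
\[
\mathcal C_\bi=\{z\in\R^N\mid \langle z,D_i(c)\rangle\ge0\ \text{ for all } i\in I,\ c\in\mathcal T_i\}.
\]
Its lattice points parametrize $B(\infty)$ for the Langlands dual Lie algebra \cite{BZ,KN}.

\section{Modules over the preprojective algebra}

In Sections 3--5, $G$ is of type ${\rm A}_n$ or ${\rm D}_n$, and $i\in I$ is fixed.

\subsection{Minors as Euler characteristics}

A module $X$ over the preprojective algebra consists of finite dimensional spaces $X_j$ $(j\in I)$ and maps $X_j\to X_{j'}$ for all ordered pairs of adjacent nodes. It is required that, for each $j$, the composites $X_j\to X_{j'}\to X_j$ add up to zero. This is the usual relation for a bipartite orientation.

Put $\udim X=\sum_j(\dim X_j)\alpha_j$. Let $S_j$ be the simple module at $j$, and let $M$ be the injective hull of $S_i$. Write ${\rm Gr}_\beta$ for the projective variety of submodules $X\subset M$ with $\udim X=\beta$.

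On constructible functions on $\bigsqcup_\beta{\rm Gr}_\beta$, define operators by integration with respect to the Euler characteristic $\chi$:
\[
(e_j\psi)(X)=\int_{Y\supset X,\ Y/X\cong S_j}\psi(Y)\,d\chi,\qquad
(f_j\psi)(X)=\int_{Y\subset X,\ X/Y\cong S_j}\psi(Y)\,d\chi .
\]

\begin{thm}[{\cite[Theorem 10.14]{Nak}, \cite{ST}}]\label{NST}
The functions obtained by applying the operators $f_j$ to the characteristic function of the zero submodule span a copy of $V(\Lambda_i)$, on which the Chevalley generators act by the operators above. The vectors of weight $\Lambda_i-\beta$ are supported on ${\rm Gr}_\beta$. If $\Lambda_i-\beta\in W\Lambda_i$, then ${\rm Gr}_\beta$ is a point.
\end{thm}

A module supported at the single node $j$ is a direct sum of copies of $S_j$, and the variety of complete flags in $\C^a$ has Euler characteristic $a!$. Hence $e_j^{(a)}$ and $f_j^{(a)}$ are given by the same integrals with $S_j^{\oplus a}$ in place of $S_j$.

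\begin{lem}\label{weight}
For every submodule $X\subset M$, the vector $\Lambda_i-\udim X$ is a weight of $V(\Lambda_i)$.
\end{lem}

\begin{proof}
Choose a chain $0=Y_0\subset\dots\subset Y_l=X$ in which each $Y_k/Y_{k-1}\cong S_{j_k}^{\oplus a_k}$ is a whole isotypic component of the socle of $X/Y_{k-1}$. No other chain in $X$ has the same successive quotients. So the function $f_{j_l}^{(a_l)}\cdots f_{j_1}^{(a_1)}v_{\Lambda_i}$ takes the value $1$ at $X$.
\end{proof}

Fix a double word and weights $\gamma,\delta\in W\Lambda_i$. Let ${\rm Fl}_c$ be the variety of sequences $(X^0,\dots,X^N)$ of submodules of $M$ such that:
\begin{itemize}
\item $\udim X^0=\Lambda_i-\gamma$ and $\udim X^N=\Lambda_i-\delta$;
\item $X^{k-1}\subset X^k$ if $\epsilon_k=1$, and $X^{k-1}\supset X^k$ if $\epsilon_k=-1$;
\item in either case the quotient is isomorphic to $S_{i_k}^{\oplus c_k}$.
\end{itemize}

\begin{prop}\label{euler}
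We have $C_c=\chi({\rm Fl}_c)$.
\end{prop}

\begin{proof}
Along a reduced word of $w$ we have $v_{w\Lambda_i}=f_{j_1}^{(a_1)}\cdots f_{j_l}^{(a_l)}v_{\Lambda_i}$, and all the intermediate vectors have extremal weights. By Theorem \ref{NST}, the value of this function at the single point of its support is the Euler characteristic of a set with at most one element. The value is not zero, so it is $1$.

Thus $v_\gamma$ and $v_\delta$ are characteristic functions of points, and $C_c$ is the value of $E_1^{(c_1)}\cdots E_N^{(c_N)}v_\delta$ at the point of ${\rm Gr}_{\Lambda_i-\gamma}$. Composing the integrals gives $\chi({\rm Fl}_c)$.
\end{proof}

\subsection{The injective modules}\label{modules}

Explicit models for these modules are well known; see \cite{ST} and the references there. We need their maps, so we write them down. In each case the module is graded and all maps lower the degree by one. A basis vector with a negative index is read as $0$.

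\medskip\noindent
\underline{Type ${\rm A}_m$.} Let $R$ have the basis $r_{p,q}$ with $0\le p\le i-1$ and $0\le q\le m-i$. The vector $r_{p,q}$ lies at the node $i-p+q$ and has degree $p+q$. The maps to the next and to the previous node are
\begin{equation}\label{maps}
r_{p,q}\mapsto r_{p-1,q},\qquad r_{p,q}\mapsto(-1)^pr_{p,q-1}.
\end{equation}

\noindent
\underline{Type ${\rm D}_n$, $i\in\{n-1,n\}$.} Take the basis $r_{p,q}$ with $0\le q\le p\le n-2$, again with degree $p+q$. For $p>q$ the vector $r_{p,q}$ lies at the node $n-1-p+q$. The vector $r_{p,p}$ lies at $i$ if $p$ is even, and at the other node of $\{n-1,n\}$ if $p$ is odd.

The map from a node $j$ to an adjacent node $j'$ sends $r_{p,q}$ to whichever of the two vectors in (\ref{maps}) is defined and lies at $j'$. If there is none, it sends $r_{p,q}$ to $0$.

\medskip\noindent
\underline{Type ${\rm D}_n$, $i\le n-2$.} Let $R$ be the module above for type ${\rm A}_{2n-3}$ and the same $i$. Put
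\[
M_j=R_j\oplus R_{2n-2-j}\quad(j\le n-2),\qquad M_{n-1}=M_n=R_{n-1}.
\]
Between nodes $\le n-2$, use the direct sums of the maps of $R$.

Let $a:R_{n-2}\to R_{n-1}$ and $a':R_n\to R_{n-1}$ be the maps of $R$, and let $b,b'$ be the maps in the opposite directions. The remaining maps of $M$ are
\begin{equation}\label{fork}
(x,y)\mapsto ax\pm a'y,\qquad z\mapsto\tfrac12(bz,\pm b'z),
\end{equation}
with the upper sign for the node $n-1$ and the lower sign for the node $n$.

\begin{lem}
In each case these formulas define the injective hull $M$ of $S_i$.
\end{lem}

\begin{proof}
We first check the relations. In the first two cases, the two paths from $r_{p,q}$ to $r_{p-1,q-1}$ have opposite signs. The only exception is $r_{p,p}$ in the second case. There $r_{p-1,p-1}$ lies at the other end node, so the only composite returning to the node of $r_{p,p}$ is zero.

In the third case, the relations at $n-1$ and $n$ both read $\frac12(ab+a'b')=0$, which holds in $R$. At $n-2$, the composites through $n-1$ and $n$ add up to $(x,y)\mapsto(bax,b'a'y)$. So the relation at $n-2$, like those at the smaller nodes, follows from the relations of $R$.

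In each case the socle is spanned by $r_{0,0}$, so the module embeds in the injective hull of $S_i$. Its dimensions are as follows.
\begin{itemize}
\item First case: $\min(i,j,m+1-i,m+1-j)$ at $j$.
\item Second case: $j$ at $j\le n-2$, then $\lceil(n-1)/2\rceil$ at $i$ and $\lfloor(n-1)/2\rfloor$ at the other end node.
\item Third case: $2\min(i,j)$ at $j\le n-2$, and $i$ at both end nodes.
\end{itemize}
These are the coefficients of $\Lambda_i-w_0\Lambda_i$. By Lemma \ref{weight}, the injective hull is not larger.
\end{proof}

\section{Main theorem}

\subsection{2-systems and their polytopes}

Let $\mathcal L$ be the set of the four lines in $\C^2$ spanned by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,-1)$.

\begin{defn}\label{system}
A \emph{2-system} $E$ is a representation of a finite quiver, whose vertices we call \emph{sites}, with the following properties. Each space $E_x$ is $\C$ or $\C^2$, and we call the site $x$ \emph{single} or \emph{double} accordingly. Each arrow $x\to y$ acts by a nonzero map of one of four kinds:
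\begin{enumerate}
\item[(a)] $x$ and $y$ are single;
\item[(b)] $x$ is single, $y$ is double, and the image is a line $\ell\in\mathcal L$;
\item[(c)] $x$ is double, $y$ is single, and the kernel is a line $\ell\in\mathcal L$;
\item[(d)] $x$ and $y$ are double, and the map is $A={\rm diag}(\pm1,\pm1)$.
\end{enumerate}
\end{defn}

The maps in (d) permute $\mathcal L$ and fix the line $\C(1,0)$.

\begin{defn}\label{polytope}
The polytope $P(E)$ has a coordinate $d_x$ for each site $x$, and a coordinate $s_{x,\ell}$ for each double site $x$ and each $\ell\in\mathcal L$. A single site imposes $0\le d_x\le1$. A double site imposes
\begin{equation}\label{site}
0\le s_{x,\ell}\le1,\qquad 0\le d_x-s_{x,\ell}\le1,\qquad s_{x,\ell}+s_{x,\ell'}\le d_x\quad(\ell\ne\ell').
\end{equation}
An arrow $x\to y$ imposes, according to its kind:
\begin{enumerate}
\item[(a)] $d_x\le d_y$;
\item[(b)] $d_x\le s_{y,\ell}$;
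\item[(c)] $d_x-s_{x,\ell}\le d_y$;
\item[(d)] $s_{x,\ell}\le s_{y,A\ell}$ and $d_x-s_{x,\ell}\le d_y-s_{y,A\ell}$ for all $\ell\in\mathcal L$.
\end{enumerate}
\end{defn}

Every subrepresentation $U\subset E$ gives a lattice point of $P(E)$, namely $d_x=\dim U_x$ and $s_{x,\ell}=\dim(U_x\cap\ell)$.

Let $d=(d_x)$ be an integer vector. Consider the graph whose vertices are the double sites with $d_x=1$ and whose edges are the arrows between them. A component of this graph is \emph{pinned} if it contains one of the following:
\begin{itemize}
\item the head of an arrow coming from a single site with $d=1$;
\item the tail of an arrow going to a single site with $d=0$.
\end{itemize}
Let $\kappa(d)$ be the number of components that are not pinned.

\subsection{Main Theorem}

The nonzero graded pieces of $M$, with the nonzero maps between them, form a 2-system. Indeed, in the first two cases of Subsection \ref{modules} all pieces have dimension one. In the third case a piece of dimension two has a basis consisting of one vector $r_{p,q}$ from each summand. The maps (\ref{maps}) are diagonal in these bases, with entries $\pm1$ whenever the source and target vectors both exist. The maps (\ref{fork}) between a double and a single piece have kernel or image spanned by $(1,\pm1)$.

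We write $j(x)$ for the node of a piece $x$. There are at most $n$ pieces at each node.

Now fix a double word. For $j\in I$ and $0\le k\le N$, put
\[
K_j=\{0\}\cup\{l\mid i_l=j\},\qquad k[j]=\max\{l\in K_j\mid l\le k\}.
\]
For $k\ge1$, put $k^-=(k-1)[i_k]$.

Define a 2-system $E$ as follows. Its sites are the pairs $(x,k)$, where $x$ is a piece of $M$ and $k\in K_{j(x)}$. The space at $(x,k)$ is that of $x$. The arrows are of two sorts.
\begin{itemize}
\item For each nonzero map $x\to x'$ between pieces at nodes $j,j'$, and each $k\in K_j\cup K_{j'}$, there is an arrow $(x,k[j])\to(x',k[j'])$ acting by that map.
\item For each $k\ge1$ and each piece $x$ at $i_k$, there is an identity arrow. It goes from $(x,k^-)$ to $(x,k)$ if $\epsilon_k=1$, and in the opposite direction if $\epsilon_k=-1$.
\end{itemize}

For $\gamma,\delta\in W\Lambda_i$, let $\Omega\subset P(E)$ be cut out by the equations
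\begin{equation}\label{ends}
\sum_xd_{(x,0)}\,\alpha_{j(x)}=\Lambda_i-\gamma,\qquad
\sum_xd_{(x,N[j(x)])}\,\alpha_{j(x)}=\Lambda_i-\delta .
\end{equation}
Define a linear map $c$ to $\R^N$, depending only on the coordinates $d$, by
\begin{equation}\label{cmap}
c_k=\epsilon_k\sum_{j(x)=i_k}\bigl(d_{(x,k)}-d_{(x,k^-)}\bigr).
\end{equation}
Call $d$ \emph{admissible} if $(d,s)$ is a lattice point of $\Omega$ for some $s$.

\begin{thm}\label{main}
Let $G$ be of type ${\rm A}_n$ or ${\rm D}_n$. For every double word and all $\gamma,\delta\in W\Lambda_i$, the following hold.
\begin{enumerate}
\item[(1)] We have
\[
\Delta_{\gamma,\delta}(g(t))=\sum_{d\ {\rm admissible}}2^{\kappa(d)}\,t^{c(d)}.
\]
In particular, $\mathcal T$ is the image under $c$ of the set of lattice points of $\Omega$.
\item[(2)] We have $\mathcal N=c(\Omega)$.
\item[(3)] The polytope $\Omega$ has $O(n(n+N))$ coordinates and defining constraints, and all coefficients in these constraints are $0$ or $\pm1$.
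\end{enumerate}
\end{thm}

\subsection{Example}

\begin{ex}
Let $G$ be of type ${\rm D}_4$ and $i=2$. Labelling the pieces by node and degree, the module $M$ is
\[
(2,4)\to\{(1,3),(3,3),(4,3)\}\to(2,2)\to\{(1,1),(3,1),(4,1)\}\to(2,0).
\]
Only $(2,2)$ is double. For $j=1,3,4$, the image of $(j,3)$ equals the kernel of the map to $(j,1)$. Call this line $\ell_j$. Then $\ell_1=\C(0,1)$, $\ell_3=\C(1,-1)$ and $\ell_4=\C(1,1)$.

Take $\bi=(2,1,3,2,1,3)$ with all signs $+1$, and take $\gamma=\alpha_2$, $\delta=-\alpha_1-\alpha_2-\alpha_3$. The submodule $X^0$ consists of the pieces of degree at most $1$. The submodule $X^6$ also contains $(2,2)$, $(1,3)$ and $(3,3)$.

Three dimensions remain free. Let $u$ be the dimension at the piece $(2,2)$ at time $1$, let $a$ be that at $(1,3)$ at time $2$, and let $b$ be that at $(3,3)$ at time $3$. Then $c=(u,a,b,2-u,1-a,1-b)$.

The constraints $a\le s_{\ell_1}$, $b\le s_{\ell_3}$ and $s_{\ell_1}+s_{\ell_3}\le u$ give
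\[
\mathcal N\cong\{(u,a,b)\mid 0\le a,b\le1,\ a+b\le u\le2\}.
\]
An unpinned component occurs only for $(u,a,b)=(1,0,0)$. Hence
\[
\Delta_{\gamma,\delta}(g(t))=(t_1^2+2t_1t_4+t_4^2)\,t_5t_6+(t_1^2+t_1t_4)(t_2t_6+t_3t_5)+t_1^2t_2t_3 .
\]
\end{ex}

\section{Proof}

\subsection{Properties of 2-systems}

In this subsection $E$ is an arbitrary 2-system. The first proposition is the key step.

\begin{prop}\label{round}
For each point $(d,s)\in P(E)$ there are subrepresentations $U^\tau\subset E$ $(0<\tau<1)$, constant on the intervals of a finite subdivision of $(0,1)$, such that
\[
\int_0^1\dim U_x^\tau\,d\tau=d_x\qquad\text{for every site }x .
\]
\end{prop}

\begin{proof}
At a single site, put $U^\tau_x=\C$ if $\tau<d_x$, and $U^\tau_x=0$ otherwise.

At a double site, we drop the index $x$ and put
\begin{equation}\label{thr}
\rho_\ell=\max\Bigl(s_\ell,\ \min\bigl(\tfrac d2,\ \min_{\ell'\ne\ell}(d-s_{\ell'})\bigr)\Bigr).
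\end{equation}
Let $U^\tau$ be the sum of the lines $\ell\in\mathcal L$ with $\tau<\rho_\ell$. By (\ref{site}), at most one line has $s_\ell>d/2$. So there are two cases.

\medskip\noindent
\underline{Case 1. All $s_\ell\le d/2$.} Then $\rho_\ell=d/2$ for every $\ell$. So $U^\tau=\C^2$ for $\tau<d/2$, and $U^\tau=0$ otherwise.

\medskip\noindent
\underline{Case 2. $s_{\ell_0}>d/2$ for one line $\ell_0$.} Then $\rho_{\ell_0}=s_{\ell_0}$. For $\ell\neq\ell_0$ we have $s_\ell\le d-s_{\ell_0}$ by (\ref{site}), so $\rho_\ell=d-s_{\ell_0}$. Thus
\[
U^\tau=\begin{cases}\C^2&\text{if }\tau<d-s_{\ell_0},\\ \ell_0&\text{if }d-s_{\ell_0}\le\tau<s_{\ell_0},\\ 0&\text{if }s_{\ell_0}\le\tau.\end{cases}
\]

In both cases the thresholds lie in $[0,1]$, and the integral of $\dim U^\tau$ equals $d$. We claim that, for every $\ell\in\mathcal L$,
\begin{align}
\tau<s_\ell\ &\Longrightarrow\ \ell\subset U^\tau,\label{in}\\
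U^\tau\not\subset\ell\ &\Longrightarrow\ \tau<d-s_\ell.\label{out}
\end{align}
The first implication holds because $\rho_\ell\ge s_\ell$. For the second, suppose that $U^\tau\not\subset\ell$.
\begin{itemize}
\item In Case 1 we have $\tau<d/2\le d-s_\ell$.
\item In Case 2 with $\ell=\ell_0$, we have $U^\tau=\C^2$, so $\tau<d-s_{\ell_0}$.
\item In Case 2 with $\ell\ne\ell_0$, we have $U^\tau\ne0$, so $\tau<s_{\ell_0}\le d-s_\ell$.
\end{itemize}

It remains to check that each arrow $x\to y$ maps $U_x^\tau$ into $U_y^\tau$. For kind (a) this follows from $d_x\le d_y$.

For kind (b), suppose $U_x^\tau\ne0$. Then $\tau<d_x\le s_{y,\ell}$, and (\ref{in}) gives $\ell\subset U^\tau_y$.

For kind (c), suppose $U_x^\tau\not\subset\ell$. Then (\ref{out}) gives $\tau<d_x-s_{x,\ell}\le d_y$, so $U^\tau_y=\C$.

For kind (d), adding the two defining inequalities gives $d_x\le d_y$. Hence each of the quantities $s_\ell$, $d/2$ and $d-s_{\ell'}$ in (\ref{thr}) weakly increases from $x$ to $y$, when lines are matched by $A$. So $\rho_{x,\ell}\le\rho_{y,A\ell}$ for all $\ell$, and therefore $AU_x^\tau\subset U_y^\tau$.
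\end{proof}

Let ${\rm Gr}_d(E)$ be the variety of subrepresentations of $E$ with dimension vector $d$.

\begin{lem}\label{integer}
For an integer vector $d$, the variety ${\rm Gr}_d(E)$ is nonempty if and only if $(d,s)$ is a lattice point of $P(E)$ for some $s$.
\end{lem}

\begin{proof}
One direction was noted after Definition \ref{polytope}. Conversely, let $(d,s)$ be a lattice point.

If $x$ is single, or if $d_x\in\{0,2\}$, then $d_x$ determines $U_x$. At a double site with $d_x=0$ all $s_{x,\ell}$ vanish, and at one with $d_x=2$ they all equal $1$.

At a double site with $d_x=1$, at most one $s_{x,\ell}$ equals $1$. If there is one, put $U_x=\ell$. If there is none, call $x$ \emph{generic} and put $U_x=\C(1,0)$.

At every double site we now have
\[
s_{x,\ell}=1\ \Longrightarrow\ \ell\subset U_x,\qquad U_x\not\subset\ell\ \Longrightarrow\ d_x-s_{x,\ell}=1 .
\]
So $U$ is stable under the arrows of kinds (a), (b) and (c).

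Consider an arrow $x\to y$ of kind (d). If $x$ is not generic, then $U_x$ is the sum of the lines $\ell$ with $s_{x,\ell}=1$. The inequalities $s_{x,\ell}\le s_{y,A\ell}$ then give $AU_x\subset U_y$. If $x$ is generic, then $d_y-s_{y,\ell}=1$ for all $\ell$. So either $d_y=2$ or $y$ is generic. Since $A$ fixes $\C(1,0)$, we again have $AU_x\subset U_y$.
\end{proof}

\begin{lem}\label{chi}
If ${\rm Gr}_d(E)$ is nonempty, then $\chi({\rm Gr}_d(E))=2^{\kappa(d)}$.
\end{lem}

\begin{proof}
A point of ${\rm Gr}_d(E)$ is a choice of a line $U_x$ at each double site with $d_x=1$. Two sorts of arrows impose conditions that depend on this choice. An arrow between two such sites requires $U_y=AU_x$. An arrow that pins a component prescribes one of its lines. Every other arrow imposes a condition on $d$ alone, and these conditions hold by assumption.

So ${\rm Gr}_d(E)$ is a product over the components. In each component, one line determines all the others. A pinned component therefore contributes a point.

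For an unpinned component, the line at one site can be any line fixed by the products of the maps $A^{\pm1}$ around cycles. Up to sign, these products are $1$ or ${\rm diag}(1,-1)$. The factor is thus $\mathbb P^1$ or a pair of points, and both have Euler characteristic $2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $E$ be the 2-system of the double word. To a family of subspaces $U_{(x,k)}$ we attach the graded subspaces
\[
X^k=\bigoplus_xU_{(x,k[j(x)])}\subset M\qquad(0\le k\le N).
\]
The spaces $X^{k-1}$ and $X^k$ can differ only at the node $i_k$.

For adjacent nodes $j,j'$, every pair $(k[j],k[j'])$ already occurs for some $k\in K_j\cup K_{j'}$. So the arrows of the first sort say exactly that every $X^k$ is a submodule. The identity arrows say that $X^{k-1}$ and $X^k$ are nested as prescribed by $\epsilon_k$.

The equations (\ref{ends}) fix $\udim X^0$ and $\udim X^N$, and (\ref{cmap}) is the dimension of the $k$-th quotient. Hence the set of sequences of graded submodules in ${\rm Fl}_c$ is
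\begin{equation}\label{graded}
\bigsqcup_d{\rm Gr}_d(E),
\end{equation}
where $d$ runs over the integer vectors that satisfy (\ref{ends}) and $c(d)=c$.

\medskip\noindent
(1) Let $z\in\C^\times$ act on the degree $m$ part of $M$ by $z^m$. All maps of $M$ are homogeneous, so this action permutes the submodules. It therefore acts on ${\rm Fl}_c$, and its fixed locus is (\ref{graded}).

A variety with a $\C^\times$-action has the same Euler characteristic as its fixed locus. Proposition \ref{euler} and Lemmas \ref{integer} and \ref{chi} now give
\[
C_c=\sum_{d\ {\rm admissible},\ c(d)=c}2^{\kappa(d)} .
\]
All terms are positive, so $c$ is a trail exactly when the sum is not empty.

\medskip\noindent
(2) By (1) and convexity, $\mathcal N\subset c(\Omega)$.

Conversely, let $(d,s)\in\Omega$. Take the subrepresentations $U^\tau$ of Proposition \ref{round}, and let $X^{k,\tau}$ be the corresponding submodules of $M$. By (\ref{ends}),
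\[
\int_0^1\bigl(\Lambda_i-\udim X^{0,\tau}\bigr)\,d\tau=\gamma .
\]
By Lemma \ref{weight}, the integrand lies in the convex hull of $W\Lambda_i$, and $\gamma$ is a vertex of this hull. So the integrand equals $\gamma$ for almost all $\tau$. In the same way, $\Lambda_i-\udim X^{N,\tau}=\delta$ for almost all $\tau$.

Thus the dimension vector $d^\tau$ of $U^\tau$ is admissible for almost all $\tau$, and $c(d^\tau)$ is a trail by (1). It follows that
\[
c(d)=\int_0^1c(d^\tau)\,d\tau\in\mathcal N .
\]

\medskip\noindent
(3) We have $\sum_j|K_j|=n+N$, and there are at most $n$ pieces at each node. So $E$ has at most $n(n+N)$ sites. Each node has at most three neighbours, so there are $O(n(n+N))$ arrows. Each site and each arrow contributes a bounded number of inequalities, and (\ref{ends}) consists of $2n$ equations. The coefficients can be read off from Definition \ref{polytope} and (\ref{ends}). \qed

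\section{Types ${\rm B}$ and ${\rm C}$, and string cones}

\subsection{Folding}

We use the standard embeddings $G\subset\widetilde G$ of ${\rm C}_n$ in ${\rm A}_{2n-1}$ and of ${\rm B}_n$ in ${\rm D}_{n+1}$. For ${\rm B}_2={\rm C}_2$ we use the first one.

Each node $j$ of $G$ is an orbit of at most two non-adjacent nodes of $\widetilde G$. The generators $e_j,f_j,h_j$ are the sums of the corresponding generators over this orbit. So $x_j(t)$, $y_j(t)$ and $\overline{s_j}$ are the products of the corresponding commuting elements of $\widetilde G$. Replacing each letter by its orbit turns reduced words into reduced words. Hence the representatives $\overline w$ in $G$ and in $\widetilde G$ agree.

Choose a node $\tilde\imath$ in the orbit $i$. The highest weight vector of the $\widetilde G$-module $V(\Lambda_{\tilde\imath})$ spans the $G$-weight space of weight $\Lambda_i$, and it generates a copy of $V(\Lambda_i)$. Therefore
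\begin{equation}\label{restrict}
\Delta_{u\Lambda_i,v\Lambda_i}=\Delta_{u\Lambda_{\tilde\imath},v\Lambda_{\tilde\imath}}\big|_G\qquad(u,v\in W).
\end{equation}

Given a double word for $G$, replace each letter by its orbit and keep its sign. Let $\Omega$ be the polytope of Theorem \ref{main} for this unfolded word and the minor on the right of (\ref{restrict}). Let $c_k$ be the sum of the coordinates (\ref{cmap}) over the letters that replace the $k$-th letter.

\begin{thm}\label{folded}
With these definitions, all three statements of Theorem \ref{main} hold in types ${\rm B}_n$ and ${\rm C}_n$.
\end{thm}

\begin{proof}
By (\ref{restrict}), the minor for $G$ is obtained from the minor for $\widetilde G$ by giving equal values to the parameters within each orbit. The coefficients are positive, so nothing cancels. This proves (1). A linear map commutes with taking convex hulls, which gives (2). The rank and the length of the word at most double, which gives (3).
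\end{proof}

\begin{cor}
Let $G$ be of classical type, let $\lambda$ be any dominant weight, and let $u,v\in W$. The convex hull of the trails from $u\lambda$ to $v\lambda$ in $V(\lambda)$ is a linear image of a polytope with $O(n^2(n+N))$ facets. This bound does not depend on $\lambda$.
\end{cor}

\begin{proof}
We have $\Delta_{u\lambda,v\lambda}=\prod_i\Delta_{u\Lambda_i,v\Lambda_i}^{\lambda(h_i)}$. So its Newton polytope is the Minkowski sum of the polytopes $\lambda(h_i)\,c(\Omega_i)$, where $\Omega_i$ is the polytope of the $i$-th factor. This sum is a linear image of the product of those $\Omega_i$ with $\lambda(h_i)>0$.
\end{proof}

\subsection{String cones and tensor product polytopes}

Let $\bi$ be a reduced word of $w_0$. For $i\in I$, let $\Omega_i$ be the polytope that describes the trails $\mathcal T_i$ of Subsection \ref{string}. Write its constraints as $A_iy\ge b_i$, and write the affine map $D_i\circ c$ as $y\mapsto L_iy+l_i$. All these data are explicit, by Definition \ref{polytope} and formulas (\ref{ends}), (\ref{cmap}) and (\ref{Dmap}).

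\begin{thm}\label{cone}
Let $G$ be of classical type. A vector $z\in\R^N$ lies in $\mathcal C_\bi$ if and only if there are real vectors $w_i$ $(i\in I)$ such that
\begin{equation}\label{dual}
w_i\ge0,\qquad A_i^{\mathsf T}w_i=L_i^{\mathsf T}z,\qquad \langle b_i,w_i\rangle+\langle l_i,z\rangle\ge0\qquad(i\in I).
\end{equation}
This homogeneous system has $O(n^4)$ variables and constraints.
\end{thm}

\begin{proof}
By Theorems \ref{main} and \ref{folded},
\[
\min_{c\in\mathcal T_i}\langle z,D_i(c)\rangle=\langle l_i,z\rangle+\min\{\langle L_i^{\mathsf T}z,y\rangle\mid A_iy\ge b_i\}.
\]
The polytope $\Omega_i$ is nonempty and bounded. By linear programming duality, the last minimum equals
\[
\max\{\langle b_i,w\rangle\mid w\ge0,\ A_i^{\mathsf T}w=L_i^{\mathsf T}z\},
\]
and this maximum is attained. This gives (\ref{dual}). Since $N=O(n^2)$, each of the $n$ matrices $A_i$ has $O(n^3)$ rows and columns.
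\end{proof}

The same argument applies to the polytopes of \cite[Theorem 2.2]{BZ}, whose lattice points count tensor product multiplicities. Apart from the conditions $z\ge0$ and $n$ linear equations, they are defined by $2n$ conditions of the form
\[
\min_{c\in\mathcal T}\langle z,c\rangle\ge(\text{a linear form in the three highest weights}).
\]
In each condition, $\mathcal T$ is the set of trails between two extremal weights of a fundamental module of the Langlands dual algebra. So in classical type these polytopes have extended formulations of size $O(n^4)$, for every reduced word.

\subsection{The number of facets}

Finally we show that the auxiliary variables in Theorem \ref{cone} cannot be avoided. For the general question of redundancy among string inequalities, see \cite{KS}.

\begin{prop}\label{facets}
Let $G$ be of type ${\rm A}_{2m-1}$. Let $\bi$ be the bipartite reduced word of $w_0$ made of blocks $B_0,\dots,B_{2m-1}$, where $B_b$ lists the nodes $j\equiv m+b\pmod 2$. Then $\mathcal C_\bi$ has at least $\binom{2m}{m}-1$ facets.
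\end{prop}

\begin{proof}
We first show that distinct vertices of $\mathcal N_i$ give distinct facets. Put $\beta_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}$. For $c\in\mathcal T_i$, formula (\ref{Dmap}) gives
\[
\gamma_{k-1}=s_{i_k}\gamma_k-D_i(c)_k\,\alpha_{i_k}.
\]
Apply $s_{i_N}\cdots s_{i_k}$ to this equation and sum over $k$. We obtain
\[
\sum_kD_i(c)_k\,\beta_k=w_0\gamma_0-\gamma_N=\alpha_i .
\]
So the cone generated by all the vectors $D_i(c)$, $i\in I$, is pointed, and for each $i$ the cone over $D_i(\mathcal N_i)$ is one of its faces. The vertices of $D_i(\mathcal N_i)$ therefore span distinct extreme rays. These rays correspond to distinct facets of the dual cone $\mathcal C_\bi$.

Now take $i=m$. The module $M$ has the basis $r_{p,q}$ with $0\le p,q\le m-1$. A graded chain goes from $M$ down to $\C r_{0,0}$, so it removes every other basis vector in some block $B_{T(p,q)}$.

Put $e(p,q)=2m-2-p-q$. The conditions on $T$ are that $T\equiv e\pmod2$ and that $T$ strictly increases along the maps (\ref{maps}). Since $0\le T\le2m-1$, it follows that $T=e+2\eta$, where $\eta$ takes values in $\{0,1\}$ and weakly increases along those maps. Conversely, every such $\eta$ gives a chain.

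The sets $\{\eta=1\}\cup\{(0,0)\}$ are the nonempty order ideals of an $m\times m$ grid. There are $\binom{2m}m-1$ of them.

The entry of $c$ at the letter $j$ of $B_b$ is the sum of two terms. One is $1-\eta$ for the vector at node $j$ with $e=b$. The other is $\eta$ for the vector at node $j$ with $e=b-2$. A term is omitted if that vector does not exist or is $r_{0,0}$. So $\eta\mapsto c$ is the restriction of an injective affine map. Every point of a set of $0/1$ vectors is a vertex of its convex hull. Hence $\mathcal N_m$ has $\binom{2m}m-1$ vertices.
\end{proof}

\end{document}
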